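\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\swt}[1]{\left\langle #1 \right\rangle}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\oT}{\overline{T}}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
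\title{Twisted multiline queues with Macdonald parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We put weights in two parameters $q,t$ on multiline queues whose rows come in any order, and show that the resulting spectral weight of a word is its ASEP polynomial, whatever the order.
The invariance theorem of Aas, Grinberg, and Scrimshaw is the case $q=1$, $t=0$, and the formula of Corteel, Mandelshtam, and Williams is the case of increasing rows.
The row operators commute, and no other row-to-row weights give these polynomials.
We extend the invariance to interpolation ASEP polynomials, for which we obtain a cancellation-free formula, and to sites of arbitrary capacity, which covers the modified Macdonald polynomials.
\end{abstract}

\maketitle

\tableofcontents

%=====================================================================
\section{Introduction}
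\label{sec:introduction}

The asymmetric simple exclusion process (ASEP) describes particles that hop along a line and may not share a site.
With several species on a ring, its stationary distribution has a rich combinatorial structure.
In the totally asymmetric case (the TASEP), Ferrari and Martin~\cite{FM07} obtained this distribution from multiline queues (MLQs), which are stacks of subsets of the ring whose sizes increase from top to bottom.
Arita, Ayyer, Mallick, and Prolhac~\cite{AAMP11} extended the Ferrari--Martin algorithm to rows stacked in any order, and conjectured that the order has no effect.
Aas, Grinberg, and Scrimshaw proved a weighted form of this conjecture.
They give the site $p$ a weight $x_p$, and define the $\sigma$-spectral weight of a packed word as the generating function of the MLQs that produce it and have their row sizes permuted by $\sigma$.
Their main theorem~\cite[Thm.~3.1]{AGS20} says that this polynomial does not depend on $\sigma$.

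The subject has since grown in two directions.
The first keeps the rows increasing and adds parameters.
Martin~\cite{Martin20} introduced the asymmetry $t$.
Corteel, Mandelshtam, and Williams~\cite{CMW22} added $q$, and obtained the ASEP polynomials $F_\mu(x;q,t)$ of~\cite{CdGW15} and the Macdonald polynomials $P_\lambda(x;q,t)$.
There are bosonic versions for the modified Macdonald polynomials~\cite{AMM23,GW20}, and Ben Dali and Williams~\cite{BDW25} gave a signed version for interpolation polynomials.
The second direction allows twisted rows but stays at $t=0$.
Mandelshtam and Valencia-Porras~\cite{MV24} found an invariant major index, which gives $P_\lambda(x;q,0)$, and Mandelshtam and Scrimshaw~\cite{MS24} proved a bosonic analog of the invariance theorem.

In this paper, we join the two directions.
We define weights for twisted MLQs that are products of the usual pairing factors.
Our main result (Theorem~\ref{thm:main}) is that, for all $q$ and $t$ and every order of the rows, the spectral weight of a word $\mu$ equals $F_\mu(x;q,t)$.
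The word need not be packed, so row sizes may repeat.
We also prove the following.
\begin{itemize}
\item The row operators commute as matrices (Theorem~\ref{thm:commute}). This is the commutativity conjecture with all parameters present.
\item The row-to-row weights are forced (Corollary~\ref{cor:unique}). In particular, the two phases of the algorithm of~\cite{AAMP11} cannot be deformed independently (Example~\ref{ex:phases}).
\item Invariance and commutativity hold for the interpolation ASEP polynomials, with a formula in which all terms of a given degree have the same sign (Theorem~\ref{thm:interp}).
\item They also hold when every site has its own capacity (Theorem~\ref{thm:capacity}). Infinite capacities give the modified Macdonald polynomials.
\end{itemize}

Several of our ingredients are known.
For generic spectral parameters, the freedom to reorder rows comes from the braid relations for Cherednik's intertwiners.
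It is visible in the Ram--Yip formula~\cite{RY11}, which accepts any reduced word, and in the compatibility of the bispectral qKZ equations of van Meer and Stokman~\cite{vMS10}.
Compressions of the Ram--Yip formula for particular reduced words appear in~\cite{GR21,Lenart09}.
Oscillator traces for the ASEP on a ring are used in~\cite{CdGW15,KOS24,PEM09}, and~\cite{AAMP12} uses them to split an arbitrary class when $q=x_1=\dots=x_n=1$.
We use the pairing factor of~\cite{CMW22,Martin20}, the characterization of $F_\mu$ by exchange relations~\cite{CdGW15,KT07}, Knop's dehomogenizing operators~\cite{Knop97}, and the standard fusion procedure as in~\cite{GW20}.
What we add is an explicit positive rule on words with repeated letters that splits any class.
It specializes to both~\cite{AGS20} and~\cite{CMW22}, and it carries over to the interpolation and bosonic settings.

Section~\ref{sec:background} contains the definitions and Section~\ref{sec:results} the main results.
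In Section~\ref{sec:tasep}, we recover the theorem of~\cite{AGS20}.
Sections~\ref{sec:proof}, \ref{sec:interp}, and~\ref{sec:capacity} contain the proofs, and Section~\ref{sec:remarks} says what remains open.
Appendix~\ref{app:CMW} compares our weights with those of~\cite{CMW22}.

%=====================================================================
\section{Background and definitions}
\label{sec:background}

We work on a ring with sites $1,\dots,n$, over the field $\KK=\mathbb{Q}(q,t)$.
Let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise.
For a set $S$ of sites, let $1_S$ be its indicator word and $x^S=\prod_{p\in S}x_p$.
The transposition $s_i$ interchanges positions $i$ and $i+1$.
Partitions have $n$ parts, some of which may be zero, and $\varpi_r=(1^r,0^{n-r})$.

\subsection{Words and queues}

Let $\mcW_\lambda$ be the set of rearrangements of a partition $\lambda$.
An \emph{$r$-queue} is a set of $r$ sites.
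We shall pass from a word in $\mcW_\lambda$ to a word in $\mcW_{\lambda+\varpi_r}$, drawn below it.
In every matrix, the row index is the lower word.

Fix $\lambda$ and $1\le r\le n$.
A letter of $\lambda+\varpi_r$ is a \emph{ball} if it exceeds $\lambda_r$, and a \emph{hole} otherwise.
The balls of $\eta\in\mcW_{\lambda+\varpi_r}$ are its $r$ largest letters, and they occupy an $r$-queue, which we denote by $[\eta]_r$.
The \emph{height} of a letter $c$ is $\bar c=c-1$ for a ball and $\bar c=c$ for a hole.
The word of heights $\bar\eta$ lies in $\mcW_\lambda$.

\begin{dfn}
\label{def:layer}
Let $a$ be a ball and $b$ a hole with $\bar a>\bar b$, and put $z=q^{\bar a-\bar b}$.
Let $\eta,\zeta\in\mcW_{\lambda+\varpi_r}$ differ only by a rearrangement of the letters $a$ and $b$.
A site $p$ is
\begin{itemize}
\item an \emph{arrival} if $\zeta_p=a$ and $\eta_p=b$,
\item a \emph{departure} if $\zeta_p=b$ and $\eta_p=a$,
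\item an \emph{obstacle} if $b<\eta_p<a$.
\end{itemize}
An \emph{$(a,b)$-layer} with lower word $\eta$ and upper word $\zeta$ is a bijection from the arrivals to the departures.
We draw it by joining each arrival $i$ to its partner $j$ by a strand running cyclically to the right.

Draw the strands in decreasing order of $i$.
When a strand is drawn, the \emph{free} sites are the obstacles and the departures not used by earlier strands.
If there are $f$ free sites, and $g$ of them lie strictly between the ends of the strand, then the strand has weight
\begin{equation}
\label{eq:strand}
\frac{(1-t)\,t^{g}\,z^{\chi(j<i)}}{1-z\,t^{f}}.
\end{equation}
The weight of a layer is the product of the weights of its strands.
Let $B_{ab}(\eta,\zeta)$ be the total weight of the $(a,b)$-layers with these two words.
It is $0$ for all other pairs of words, and $B_{ab}(\eta,\eta)=1$.
\end{dfn}

Since $f\geq1$, the weight~\eqref{eq:strand} is defined and nonnegative for $0\le q\le1$ and $0\le t<1$.

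A \emph{schedule} is a list of all the distinct pairs $(a,b)$ as in Definition~\ref{def:layer}, in which $(a,b)$ precedes $(a',b')$ whenever the interval $[b,a]$ strictly contains $[b',a']$.
The \emph{ball-first} schedule lists the pairs by decreasing $a$, and for fixed $a$ by increasing $b$.
The \emph{hole-first} schedule lists them by increasing $b$, and for fixed $b$ by decreasing $a$.

\begin{dfn}
\label{def:row}
Fix a schedule $(a_1,b_1),\dots,(a_m,b_m)$.
A \emph{row} with lower word $\mu\in\mcW_{\lambda+\varpi_r}$ and upper word $\nu\in\mcW_\lambda$ consists of words $\mu=\eta^0,\eta^1,\dots,\eta^m$ with $\overline{\eta^m}=\nu$, together with an $(a_i,b_i)$-layer with lower word $\eta^{i-1}$ and upper word $\eta^i$ for each $i$.
Its \emph{queue} is $S=[\mu]_r$, and its weight is $x^S$ times the weights of its layers.
The total weight of these rows is the $(\mu,\nu)$ entry of the matrix
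\[
\Psi_r=X_rW_r,\qquad\text{where}\qquad W_r=B_{a_1b_1}\cdots B_{a_mb_m}J.
\]
Here $J(\eta,\nu)=\chi(\bar\eta=\nu)$, and $X_r$ is diagonal with entries $x^{[\mu]_r}$.
\end{dfn}

We leave $\lambda$ out of the notation.
When $\lambda_r=\lambda_{r+1}$, the matrix $J$ splits this class into balls and holes in all possible ways.

\begin{lemma}
\label{lem:rigid}
Suppose the $r$-queue $S$ satisfies $\sum_{p\in S}\nu_p=\lambda_1+\dots+\lambda_r$.
Then there is exactly one row with upper word $\nu$ and queue $S$.
It has no strands, and its lower word is $\nu+1_S$.
\end{lemma}

\begin{proof}
Take such a row, with lower word $\mu$, and follow the letter at a site $p\in S$ upward.
When a ball $a$ at $p$ is replaced, it is replaced by a hole $b$ of smaller height.
That hole can be replaced only in a later $(a',b)$-layer, and then $a'<a$.
So once the letter at $p$ has changed, its height stays below $\mu_p-1$.
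Hence $\nu_p\le\mu_p-1$, with equality only if the letter never changes.
Both sides have the same sum over $S$, so no site of $S$ is ever a departure.
The lowest layer with a strand would have a departure in $S$, so there are no strands.
\end{proof}

\subsection{Multiline queues}

\begin{dfn}
Let $\alpha=(\alpha_1,\dots,\alpha_k)$ with $1\le\alpha_i\le n$, and put $\lambda(\alpha)=\varpi_{\alpha_1}+\dots+\varpi_{\alpha_k}$.
A \emph{twisted MLQ of shape $\alpha$} is a stack of $k$ rows whose queues have sizes $\alpha_1,\dots,\alpha_k$ from top to bottom.
The first upper word is $0^n$, and the lower word of each row is the upper word of the next.
Its weight is the product of the weights of its rows.
The \emph{spectral weight} of $\mu\in\mcW_{\lambda(\alpha)}$ is the total weight of the twisted MLQs with bottom word $\mu$, that is,
\[
\swt{\mu}_\alpha=(\Psi_{\alpha_k}\cdots\Psi_{\alpha_1})(\mu,0^n).
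\]
\end{dfn}

The shapes $\alpha$ with $\lambda(\alpha)=\lambda$ are the orderings of the column lengths of $\lambda$.

\begin{example}
\label{ex:310}
Let $n=3$ and $\beta_{ij}=(1-t)/(1-q^it^j)$.
For $\alpha=(2,1,1)$, the last row has a $(3,0)$-layer with a $(3,1)$-layer above it, and we get
\[
\swt{310}_{\alpha}=x_1\bigl(\swt{210}+q\beta_{11}\swt{120}+q^2\beta_{22}\swt{012}+q^2\beta_{11}\beta_{22}\swt{021}\bigr).
\]
The four spectral weights on the right have shape $(2,1)$.
They contain $x_1x_2x_3$ with coefficients $q\beta_{12}$, $qt\beta_{12}$, $t\beta_{12}$, and $\beta_{12}$.
Thus four MLQs contribute to the coefficient of $x_1^2x_2x_3$, with total
\[
\beta_{12}\bigl(q+q^2t\beta_{11}+q^2t\beta_{22}+q^2\beta_{11}\beta_{22}\bigr).
\]
For the shape $(1,1,2)$, two MLQs contribute, with total $q\beta_{11}+q^2\beta_{11}\beta_{22}$.
The totals agree because $1+qt\beta_{11}=t+\beta_{11}=\beta_{11}/\beta_{12}$.
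\end{example}

\begin{lemma}
\label{lem:leading}
For $\mu,\eta\in\mcW_{\lambda(\alpha)}$, the coefficient of $x^\eta$ in $\swt{\mu}_\alpha$ is $\chi(\mu=\eta)$.
In particular, the polynomials $\swt{\mu}_\alpha$ are linearly independent over $\KK$.
\end{lemma}

\begin{proof}
Suppose the queues $S_1,\dots,S_k$ satisfy $\sum_i1_{S_i}=\eta$.
Then
\[
\sum_{i,j}|S_i\cap S_j|=\sum_p\eta_p^2=\sum_{i,j}\min(\alpha_i,\alpha_j),
\]
so the queues are nested and hence determined by $\eta$.
By Lemma~\ref{lem:rigid} and induction, there is one MLQ with these queues.
It has no strands, and its $i$th lower word is $1_{S_1}+\dots+1_{S_i}$.
\end{proof}

\subsection{Macdonald polynomials}
\label{subsec:macdonald}

We follow the conventions of~\cite{BDW25,CMW22}.
On $\KK[x]=\KK[x_1,\dots,x_n]$, define
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),
\]
and let $\HH$ be the algebra generated by the $x_i$, the $T_i$, and $\omega$.
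We have $(T_i-t)(T_i+1)=0$, and we put $\oT_i=T_i+1-t=tT_i^{-1}$.
The operator $T_i$ commutes with polynomials that are symmetric in $x_i$ and $x_{i+1}$, and
\begin{equation}
\label{eq:daha}
T_ix_i=x_{i+1}\oT_i,\qquad\omega x_{i+1}=x_i\omega,\qquad\omega x_1=qx_n\omega.
\end{equation}
The Cherednik operators are
\[
Y_i=t^{1-n}\,\oT_i\cdots\oT_{n-1}\,\omega\,T_1\cdots T_{i-1}.
\]
For $\mu\in\NN^n$, put $\widetilde\mu_i=q^{\mu_i}t^{-k_i}$, where $k_i=\#\{j<i:\mu_j>\mu_i\}+\#\{j>i:\mu_j\ge\mu_i\}$.
The nonsymmetric Macdonald polynomials $E_\mu$ form a basis of $\KK[x]$.
They satisfy $Y_iE_\mu=\widetilde\mu_iE_\mu$, and $x^\mu$ has coefficient $1$ in $E_\mu$.
The \emph{ASEP polynomial} of $\mu\in\mcW_\lambda$ is $F_\mu=T_wE_\lambda$, where $w$ is the shortest permutation taking $\lambda$ to $\mu$ and $T_w$ is the product of the $T_i$ along a reduced word.

A \emph{qKZ family} of type $\lambda$ is a vector $(f_\mu)_{\mu\in\mcW_\lambda}$ such that
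\[
T_if_\mu=\begin{cases}f_{s_i\mu}&\text{if }\mu_i>\mu_{i+1},\\tf_\mu&\text{if }\mu_i=\mu_{i+1},\end{cases}
\qquad\qquad
\omega f_\mu=q^{\mu_1}f_{\mu_2\cdots\mu_n\mu_1}.
\]
By the quadratic relation, $T_if_\mu=tf_{s_i\mu}+(t-1)f_\mu$ if $\mu_i<\mu_{i+1}$.

\begin{prop}[\cite{CdGW15,KT07}; see {\cite[\S1.4]{CMW22}}]
\label{prop:qKZ}
Let $(f_\mu)$ be a qKZ family of homogeneous polynomials of degree $|\lambda|$, and suppose $x^\lambda$ has coefficient $1$ in $f_\lambda$.
Then $f_\mu=F_\mu$ for all $\mu$, and $\sum_\mu f_\mu$ is a scalar multiple of $P_\lambda(x;q,t)$.
\end{prop}

%=====================================================================
\section{Main results}
\label{sec:results}

\subsection{Independence of the order of the rows}

\begin{thm}
\label{thm:main}
Let $\alpha$ be any shape and $\lambda=\lambda(\alpha)$.
For any choice of schedules and every $\mu\in\mcW_\lambda$, we have
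\[
\swt{\mu}_\alpha=F_\mu(x;q,t),\qquad\text{and}\qquad\sum_{\mu\in\mcW_\lambda}\swt{\mu}_\alpha=P_\lambda(x;q,t).
\]
In particular, $\swt{\mu}_\alpha$ is unchanged when $\alpha$ is permuted.
\end{thm}

The proof is in Section~\ref{sec:proof}.
Combining the theorem with Lemma~\ref{lem:leading}, we see that there was no choice in the row-to-row weights.

\begin{cor}
\label{cor:unique}
The matrix $W_r$ is the only matrix over $\KK$ such that
\[
F_\mu=x^{[\mu]_r}\sum_{\nu\in\mcW_\lambda}W_r(\mu,\nu)F_\nu\qquad\text{for all }\mu\in\mcW_{\lambda+\varpi_r}.
\]
In particular, it does not depend on the schedule.
Uniqueness persists when $q$ and $t$ are specialized with $0\le q\le1$ and $0\le t<1$.
\end{cor}

\subsection{Commutativity}

Theorem~\ref{thm:main} concerns the single starting word $0^n$.
The next result allows any starting word.

\begin{thm}
\label{thm:commute}
For every $\lambda$, $r$, and $r'$, we have $\Psi_r\Psi_{r'}=\Psi_{r'}\Psi_r$ as matrices with rows indexed by $\mcW_{\lambda+\varpi_r+\varpi_{r'}}$ and columns indexed by $\mcW_\lambda$.
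\end{thm}

Comparing coefficients of monomials gives the analog of the dual configuration of~\cite{AGS20}.

\begin{cor}
\label{cor:swap}
Let $r<r'$, $\nu\in\mcW_\lambda$, and $\mu\in\mcW_{\lambda+\varpi_r+\varpi_{r'}}$.
Put $U=[\mu]_{r'}\setminus[\mu]_r$, and let $S$ be an $r$-queue.
Consider stacks of two rows with top word $\nu$ and bottom word $\mu$.
Those with queues $(S,[\mu]_{r'})$ have total weight $0$ if $S$ meets $U$.
Otherwise, they have the same total weight as those with queues $(S\cup U,[\mu]_r)$.
\end{cor}

\subsection{Interpolation polynomials}
\label{subsec:interp}

Knop~\cite{Knop97} and Sahi~\cite{Sahi96} showed that for each $\mu\in\NN^n$ there is a unique polynomial $E^*_\mu$ with top homogeneous part $E_\mu$ that vanishes at $\widetilde\nu$ for all $\nu\ne\mu$ with $|\nu|\le|\mu|$.
The \emph{interpolation ASEP polynomials} of~\cite{BDW25} are $F^*_\mu=T_wE^*_\lambda$, with $w$ as before.
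Their sum over $\mcW_\lambda$ is the interpolation Macdonald polynomial $P^*_\lambda$.

Let $\prec_\infty$ be the order on the letters of $\lambda+\varpi_r$ that puts every ball below every hole, and is the usual order among the balls and among the holes.

\begin{dfn}
Let $\eta\in\mcW_{\lambda+\varpi_r}$ have a ball at the site $p$.
In a \emph{tour} from $p$, we pick up this ball and visit the sites $p-1,\dots,1,n,\dots,p+1$ in turn.
At a site holding $c'$, while carrying $c$, we do one of two things:
\begin{itemize}
\item pass on, with weight $t^{\chi(c'<c)}$, or
\item exchange $c$ for $c'$, with weight $1-t$. This is allowed only if $c\prec_\infty c'$, and it is forbidden at a site smaller than $p$ that holds a hole.
\end{itemize}
Carrying $c$ from site $1$ to site $n$ has weight $q^{\bar c}$.
At the end we put the carried letter at $p$.
Let $\Theta_p(\eta,\zeta)$ be $t^{1-n}$ times the total weight of the tours that turn $\eta$ into $\zeta$, and let it be $0$ if $\eta_p$ is a hole.
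For $[\mu]_r=\{p_1<\dots<p_r\}$, put
\[
X_r^*(\mu,\zeta)=\bigl((x_{p_r}-\Theta_{p_r})\cdots(x_{p_1}-\Theta_{p_1})\bigr)(\mu,\zeta),\qquad\Psi_r^*=X_r^*W_r.
\]
\end{dfn}

In other words, the sites of a queue are read from right to left, and each one either contributes its variable or starts a tour and contributes a minus sign.

\begin{thm}
\label{thm:interp}
For every shape $\alpha$ and every $\mu\in\mcW_{\lambda(\alpha)}$, we have
\[
(\Psi^*_{\alpha_k}\cdots\Psi^*_{\alpha_1})(\mu,0^n)=F^*_\mu(x;q,t).
\]
Moreover, $\Psi^*_r\Psi^*_{r'}=\Psi^*_{r'}\Psi^*_r$ for all $\lambda$, $r$, and $r'$.
\end{thm}

A term with $j$ tours has degree $|\mu|-j$.
For $0<q\le1$ and $0<t<1$, its coefficient has sign $(-1)^j$, so there is no cancellation.
This is not the case for the signed MLQs of~\cite{BDW25}, and the two formulas differ even for increasing rows.
For the alternation of signs in the Jack limit, see~\cite{NSS23}.

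\begin{example}
For $n=2$, one row gives $F^*_{10}=x_1-t^{-1}$ and $F^*_{01}=x_2-1$.
A second row gives
\[
F^*_{02}=(x_2-q)\Bigl(x_2-1+\frac{1-t}{1-qt}\,(x_1-t^{-1})\Bigr).
\]
This agrees with the sum over fifteen signed MLQs in~\cite[\S1.3]{BDW25}.
\end{example}

\subsection{Sites of arbitrary capacity}
\label{subsec:capacity}

In this subsection, partitions may have any length and are padded with zeros, and $r$ is any positive integer.
A \emph{multiword} $M=(M_1,\dots,M_n)$ of type $\lambda$ distributes the nonzero parts of $\lambda$ among the sites.
Let $M_p(c)$ be the multiplicity of $c$ in the multiset $M_p$.

Let $\tau_1,\dots,\tau_n$ be indeterminates.
We think of the site $p$ as having capacity $\kappa_p$, where $\tau_p=t^{\kappa_p}$, and as holding $M_p(0)=\kappa_p-|M_p|$ zeros.
Thus the usual $t$-binomial coefficients are extended by
\[
\tbin{M_p(0)}{i}=\frac{1}{(t;t)_i}\prod_{e=0}^{i-1}\bigl(1-\tau_pt^{-|M_p|-e}\bigr),\qquad\text{where}\qquad(t;t)_i=\prod_{e=1}^i(1-t^e).
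\]

Let $M$ and $M'$ have type $\lambda+\varpi_r$, and let $a,b,z$ be as in Definition~\ref{def:layer}.
The hole $0$ always counts as present.
Let $u_p$ and $v_p$ be the numbers of holes and of balls in $M_p$ that lie strictly between $b$ and $a$, and put $d=\sum_p(u_p+v_p)$.
Define
\begin{multline}
\label{eq:fused}
\widehat B_{ab}(M,M')=(1-zt^d)\sum z^{h_0}\prod_{p=1}^nt^{u_ph_{p-1}+v_ph_p+i_pj_p}\\
\times\tbin{M_p(b)}{i_p}\tbin{M_p(a)}{j_p}\prod_{e=0}^{j_p-1}(1-t^{h_{p-1}-e}).
\end{multline}
The sum is over nonnegative integers $h_p,i_p,j_p$ with $j_p\le h_{p-1}$, $h_p=h_{p-1}-j_p+i_p$, and $h_n=h_0$, such that $M'_p$ arises from $M_p$ by changing $j_p$ letters $a$ to $b$ and $i_p$ letters $b$ to $a$.
There are finitely many choices of the $i_p$ and $j_p$, and the sum over $h_0$ is a combination of geometric series.
So~\eqref{eq:fused} lies in $\KK[\tau_1,\dots,\tau_n]$.

Let $\widehat J$ replace letters by heights, as $J$ does.
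Let $\widehat X_r$ be diagonal with entries $\prod_px_p^{m_p}t^{\binom{m_p}2}$, where $m_p$ is the number of balls in $M_p$.
Define $\widehat\Psi_r$ from these matrices as in Definition~\ref{def:row}, and put
\[
\swt{M}_\alpha=(\widehat\Psi_{\alpha_k}\cdots\widehat\Psi_{\alpha_1})(M,\emptyset),\qquad
\mult(M)=\prod_{p=1}^n\frac{\prod_{e=0}^{|M_p|-1}(1-\tau_pt^{-e})}{\prod_{c\ge1}(t;t)_{M_p(c)}}.
\]

\begin{thm}
\label{thm:capacity}
We have $\widehat\Psi_r\widehat\Psi_{r'}=\widehat\Psi_{r'}\widehat\Psi_r$, so $\swt{M}_\alpha$ is unchanged when $\alpha$ is permuted.
For $\lambda=\lambda(\alpha)$, we have
\[
\sum_{M\text{ of type }\lambda}\mult(M)\swt{M}_\alpha=P_\lambda\Bigl[\,\sum_{p=1}^nx_p\frac{1-\tau_p}{1-t};q,t\Bigr].
\]
\end{thm}

The brackets mean that the power sum of degree $m$ is sent to $\sum_px_p^m(1-\tau_p^m)/(1-t^m)$.
The bosonic case is $\tau_1=\dots=\tau_n=0$.
There, every term is nonnegative for $0\le q,t<1$.
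Multiplying by Macdonald's constant $c_\lambda(q,t)$ turns the right side into the modified Macdonald polynomial $\sum_\nu K_{\nu\lambda}(q,t)s_\nu(x)$ \cite[Ch.~VI, \S8]{Mac95}.

%=====================================================================
\section{The TASEP connection}
\label{sec:tasep}

We now show that Theorems~\ref{thm:main} and~\ref{thm:commute} contain the invariance and commutativity results of~\cite{AGS20}.
This section uses the matrix identities~\eqref{eq:intertwine}, which are proved independently in Section~\ref{sec:proof}.

\begin{prop}
\label{prop:stochastic}
Let $q=1$ and $0\le t<1$.
For every $r$-queue $S$ and every $\nu\in\mcW_\lambda$, we have $\sum_{\mu:[\mu]_r=S}W_r(\mu,\nu)=1$.
\end{prop}

\begin{proof}
By continuity, we may assume $t>0$.
Call the sum $N(\epsilon,\nu)$, where $\epsilon=1_S$.
Sum the $(\mu,\nu)$ entries of the first identity in~\eqref{eq:intertwine} over $[\mu]_r=S$, and subtract $tN(\epsilon,\nu)$ from both sides.
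This gives
\[
t^{\chi(\epsilon_i\le\epsilon_{i+1})}\bigl(N(s_i\epsilon,\nu)-N(\epsilon,\nu)\bigr)=t^{\chi(\nu_i\ge\nu_{i+1})}\bigl(N(\epsilon,s_i\nu)-N(\epsilon,\nu)\bigr).
\]
The second identity shows that $N$ is invariant under rotation, so the same holds for the adjacent sites $n$ and $1$.
Hence $N(\epsilon,\nu)=N(\epsilon,s_i\nu)$ when $\epsilon_i=\epsilon_{i+1}$.
Writing only the entries at $i$ and $i+1$, we also get, for $c>c'$,
\begin{gather*}
N(01,cc)=N(10,cc),\qquad N(01,c'c)=N(10,cc'),\\
N(01,cc')=tN(10,c'c)+(1-t)N(01,c'c).
\end{gather*}
So the set of maximizers of $N$ is closed under two moves.
A column $(\epsilon_i,\nu_i)$ with $\epsilon_i=0$ may be interchanged with its right neighbor, and $(01,cc')$ may be replaced by $(01,c'c)$.

Take a maximizer for which $\sum_{p\in S}\nu_p$ is largest.
If $\nu_i>\nu_j$ with $i\notin S$ and $j\in S$, we can move column $i$ to the right until it is just before column $j$, and then increase this sum by the second move.
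So there is no such pair, and $N=1$ there by Lemma~\ref{lem:rigid}.
The same argument applies to the minimum.
\end{proof}

In our conventions, the action $\nu\mapsto S(\nu)$ of an $r$-queue in~\cite{AGS20} is as follows.
List the sites so that the letters of $\nu$ weakly decrease.
Each of the first $r$ letters in turn moves to the first unused site of $S$ weakly to its right, and is increased by $1$.
Each remaining letter, starting from the last, moves to the first unused site outside $S$ weakly to its left.
The result does not depend on how ties are broken~\cite[\S2.1]{AGS20}.
After $k$ rows, our word $\mu$ corresponds to their word $u$ with $u_p=k+1-\mu_p$.

\begin{prop}
\label{prop:tasep}
Let $t=0$ and $S=[\mu]_r$.
Then $W_r(\mu,\nu)$ is a power of $q$ if $\mu=S(\nu)$, and is $0$ otherwise.
\end{prop}

\begin{proof}
We first record a fact about parking.
Let $D\subseteq S$, and suppose the sites of a set $A$ are joined bijectively to those of $D$ by rightward routes that avoid $S\setminus D$.
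Send the sites of $A$, in any order, to the first unused site of $S$ weakly to the right.
We claim that exactly the sites of $D$ are used.
This is clear if $D=S$.
Otherwise $S\setminus D$ cuts the ring into arcs, and each final segment of an arc contains at least as many sites of $D$ as of $A$.
If a search left its arc, then the first time this happened, the longest final segment with no unused site of $D$ would violate this inequality.
This proves the claim.

At $t=0$, a layer has weight a power of $q$ if no strand passes a free site, and weight $0$ otherwise.
Suppose $W_r(\mu,\nu)\ne0$, and take a row of nonzero weight for the ball-first schedule.
Let $\eta$ be its last word $\eta^m$, and break ties in $\nu$ according to $\eta$.
Fix a ball $a$.
The balls $\ge a$ move only in an initial segment of the schedule.
Throughout that segment, each site at which $\mu$ has a ball $<a$ is an obstacle.
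Following strands downward thus joins $\{p:\eta_p\ge a\}$ to $D=\{p:\mu_p\ge a\}$ by rightward routes avoiding $S\setminus D$.
By the claim, $D$ is the set of sites of the letters $\ge a$ in $S(\nu)$.
So $\mu$ and $S(\nu)$ agree on $S$.

By Corollary~\ref{cor:unique}, there is also a row of nonzero weight for the hole-first schedule.
Each strand carries a hole to the left, from its departure to its arrival.
The mirror image of the argument above, applied to the holes $\le b$, shows that $\mu$ and $S(\nu)$ agree outside $S$.
Hence $\mu=S(\nu)$.
Finally, $W_r(S(\nu),\nu)$ is a sum of powers of $q$, and it equals $1$ at $q=1$ by Proposition~\ref{prop:stochastic}.
\end{proof}

Thus at $q=1$ and $t=0$, our $\swt{\mu}_\alpha$ is the $\sigma$-spectral weight of~\cite{AGS20}, and $\Psi_r$ is their operator $\widetilde\Psi_r$.
In that algorithm, the balls and the holes are placed independently.
This cannot be arranged for $t\neq0$.

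\begin{example}
\label{ex:phases}
Let $q=1$, $\nu=3210$, and $S=\{2,4\}$.
The four lower words with queue $S$ have the following weights, multiplied by $(1+t)(1+t+t^2)$:
\[
\begin{pmatrix}0314&0413\\1304&1403\end{pmatrix}\longmapsto\begin{pmatrix}t^2(1+t)&t\\t&1+t^2\end{pmatrix}.
\]
The rows of this array fix the holes and its columns fix the balls.
For $0<t<1$ the determinant is nonzero, so the weight is not a function of the balls times a function of the holes.
By Corollary~\ref{cor:unique}, no rule with such weights satisfies Theorem~\ref{thm:main}.
\end{example}

%=====================================================================
\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:commute}}
\label{sec:proof}

The idea is that each layer interchanges two adjacent letters in an auxiliary order on the alphabet.
After all the layers, the balls lie below the holes, and multiplication by $x^S$ restores the usual order.

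\subsection{Layers as traces}

Define matrices indexed by $h\in\NN$ whose only nonzero entries are
\[
\sU_{h,h+1}=1,\qquad\sD_{h,h-1}=1-t^h,\qquad\sK_{h,h}=t^h,\qquad\sZ_{h,h}=z^h.
\]
They satisfy
\begin{equation}
\label{eq:osc}
\begin{gathered}
\sU\sD=1-t\sK,\qquad\sD\sU=1-\sK,\qquad\sU\sK=t\sK\sU,\qquad\sK\sD=t\sD\sK,\\
\sU\sZ=z\sZ\sU,\qquad\sZ\sD=z\sD\sZ.
\end{gathered}
\end{equation}
For a pair $(a,b)$, put $\sL(b,a)=\sU$, $\sL(a,b)=\sD$, and $\sL(c,c)=\sK^{\chi(b<c<a)}$ for every letter $c$.
All other $\sL(c,c')$ are $0$.
Traces below are formal power series in $z$.
The next lemma is a form of the known relation between pairings and matrix products; compare~\cite{KOS24,Martin20}.

\begin{lemma}
\label{lem:trace}
Let $d$ be the number of letters of $\lambda+\varpi_r$ strictly between $b$ and $a$, counted with multiplicity.
Then
\[
B_{ab}(\eta,\zeta)=(1-zt^d)\Tr\bigl(\sZ\,\sL(\eta_1,\zeta_1)\cdots\sL(\eta_n,\zeta_n)\bigr).
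\]
\end{lemma}

\begin{proof}
Both sides vanish unless $\eta$ and $\zeta$ are as in Definition~\ref{def:layer}, and both equal $1$ if $\eta=\zeta$.
So let there be $m\ge1$ arrivals, and let $D$ and $O$ be the sets of departures and obstacles.
Call an integer sequence $(h_0,\dots,h_n)$ a \emph{path} if $h_p-h_{p-1}$ is $1$ at arrivals, $-1$ at departures, and $0$ elsewhere.
Any two paths differ by a constant.
The trace is the sum over nonnegative paths of
\[
z^{h_0}\prod_{p\in O}t^{h_p}\prod_{p\in D}(1-t^{h_{p-1}}).
\]
Expand $1-t^{h_{p-1}}=(1-t)\sum_{0\le k_p<h_{p-1}}t^{k_p}$.
Fix $k\in\NN^D$.
The paths with $h_{p-1}>k_p$ for all $p\in D$ are nonnegative, and they are the upward translates of a lowest one, $h^k$.
Summing over the translates gives a factor $1/(1-zt^d)$.
So the right side of the lemma equals
\begin{equation}
\label{eq:ksum}
(1-t)^m\sum_{k\in\NN^D}z^{h^k_0}\prod_{p\in O}t^{h^k_p}\prod_{p\in D}t^{k_p}.
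\end{equation}

On the left side, expand the denominator of~\eqref{eq:strand}.
This lets each strand make any number of extra laps.
It has weight $1-t$, times $t$ for each passage over a free site, times $z$ for each passage from site $n$ to site $1$.
Let $k_p$ be the total number of times that $p\in D$ is passed while free.
This is a bijection from layers with laps to $\NN^D$: for the inverse, draw the strands in order, and let $p$ refuse its first $k_p$ visits and accept the next.

Let $h_p$ count the passages from $p$ to the next site, and put $h_0=h_n$.
Then $h$ is a path with $h_{p-1}\ge k_p+1$ for $p\in D$.
Equality holds at the end of the last strand, since that site is never visited again.
Thus $h=h^k$, and the weight is the term of~\eqref{eq:ksum} indexed by $k$.
\end{proof}

\subsection{Changing the order of the letters}

Let $\prec$ be a total order on the letters of $\lambda+\varpi_r$.
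Define matrices acting on vectors $G=(G_\eta)_{\eta\in\mcW_{\lambda+\varpi_r}}$ by
\begin{align*}
(H_i^\prec G)_\eta&=t^{\chi(\eta_i\le\eta_{i+1})}G_{s_i\eta}+(t-1)\chi(\eta_i\prec\eta_{i+1})G_\eta,\\
(\bar\Omega G)_\eta&=q^{\bar\eta_1}G_{\eta_2\cdots\eta_n\eta_1}.
\end{align*}
Note that the first term of $H_i^\prec$ uses the usual order.
We have $(H_i^\prec-t)(H_i^\prec+1)=0$.

Call $G$ a \emph{$\prec$-family} if $T_iG=H_i^\prec G$ and $\omega G=\bar\Omega G$, where $T_i$ and $\omega$ act on the entries.
The entries may lie in any $\HH$-module.
On vectors indexed by $\mcW_\lambda$, define $H_i$ and $\Omega$ by the same formulas, using the usual order and the letters themselves in place of heights.
Then $f$ is a qKZ family exactly when $T_if=H_if$ and $\omega f=\Omega f$.

Let $\prec_0$ be the usual order, except that if $\lambda_r=\lambda_{r+1}$, then the ball $\lambda_r+1$ is placed just below the hole $\lambda_r$.

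\begin{lemma}
\label{lem:split}
We have $H_i^{\prec_0}J=JH_i$ and $\bar\Omega J=J\Omega$.
\end{lemma}

\begin{proof}
We have $(Jf)_\eta=f_{\bar\eta}$.
The second identity is immediate.
So is the first, except at words where $\eta_i$ and $\eta_{i+1}$ are distinct letters of the same height.
There, $(JH_if)_\eta=tf_{\bar\eta}$.
The left side is $(1+(t-1))f_{\bar\eta}$ if $\eta_i$ is the ball, and $tf_{\bar\eta}$ if $\eta_i$ is the hole.
\end{proof}

\begin{lemma}
\label{lem:exchange}
Let $(a,b)$ be as in Definition~\ref{def:layer}.
Suppose $b\prec a$ with no letter between them, and let $\prec'$ be obtained from $\prec$ by interchanging $a$ and $b$.
Then
\[
H_i^{\prec'}B_{ab}=B_{ab}H_i^\prec\qquad\text{and}\qquad\bar\Omega B_{ab}=B_{ab}\bar\Omega.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:osc}, we have $q^{\bar c}\,\sL(c,c')\sZ=q^{\bar c'}\sZ\,\sL(c,c')$ for all $c$ and $c'$.
With Lemma~\ref{lem:trace} and the cyclicity of the trace, this gives the second identity.

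For the first, take noncommuting symbols $e_c$ that commute with our matrices, and write $e_{cc'}=e_ce_{c'}$.
Put $\phi(c)=\sum_{c'}\sL(c,c')e_{c'}$, so that
\[
\phi(a)=e_a+\sD e_b,\qquad\phi(b)=e_b+\sU e_a,\qquad\phi(c)=\sK^{\chi(b<c<a)}e_c\quad(c\ne a,b).
\]
Define a linear map by $\sh(e_{cc'})=t^{\chi(c\le c')}e_{c'c}+(t-1)\chi(c\prec c')e_{cc'}$.
By Lemma~\ref{lem:trace}, it suffices to prove the two-site identity
\begin{equation}
\label{eq:local}
\sh\bigl(\phi(c)\phi(c')\bigr)=t^{\chi(c\le c')}\phi(c')\phi(c)+(t-1)\chi(c\prec'c')\phi(c)\phi(c').
\end{equation}
Since $(\sh-t)(\sh+1)=0$, the identity for $(c,c')$ implies the one for $(c',c)$.
This leaves four cases.

\emph{Case 1: $c,c'\notin\{a,b\}$.}
Both sides equal $\sh(e_{cc'})$ times the same power of $\sK$.

\emph{Case 2: $c=c'\in\{a,b\}$.}
The product $\phi(c)^2$ is a combination of $e_{aa}$, $e_{bb}$, and $e_{ab}+e_{ba}$, and $\sh$ multiplies each of these by $t$.

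\emph{Case 3: $(c,c')=(b,a)$.}
We have
\begin{align*}
\sh\bigl(\phi(b)\phi(a)\bigr)&=\sh(e_{ba}+\sU e_{aa}+\sD e_{bb}+\sU\sD e_{ab})\\
&=te_{ab}+t\sU e_{aa}+t\sD e_{bb}+(\sU\sD+t-1)e_{ba}.
\end{align*}
As $\sU\sD+t-1=t\sD\sU$, this is $t\phi(a)\phi(b)$.
This is~\eqref{eq:local}, because $a\prec'b$.

\emph{Case 4: $c\notin\{a,b\}$ and $c'\in\{a,b\}$.}
Since $a$ and $b$ are adjacent, $c$ compares in the same way with both of them, under both $\prec$ and $\prec'$.
So the terms containing $t-1$ agree.
Put $\delta=\chi(b<c<a)=\chi(c\le a)-\chi(c\le b)$.
For $c'=a$, the remaining terms on the left are
\[
t^{\chi(c\le a)}\sK^\delta e_{ac}+t^{\chi(c\le b)}\sK^\delta\sD e_{bc}=t^{\chi(c\le a)}\phi(a)\phi(c),
\]
by $\sK\sD=t\sD\sK$.
For $c'=b$, they are
\[
t^{\chi(c\le b)}\sK^\delta e_{bc}+t^{\chi(c\le a)}\sK^\delta\sU e_{ac}=t^{\chi(c\le b)}\phi(b)\phi(c),
\]
by $t\sK\sU=\sU\sK$.
\end{proof}

Now read a schedule backward, starting from the order $\prec_0$.
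Say that a pair of a ball $a$ and a hole $b$ is \emph{flipped} if $a\prec b$.
At the start, the only flipped pair is the pair of equal height, if there is one.
When we reach $(a,b)$, all pairs with smaller intervals have been flipped.
A letter $c$ with $b\prec c\prec a$ would give an unflipped pair $(c,b)$ or $(a,c)$ with a smaller interval.
So $a$ and $b$ are adjacent, and Lemma~\ref{lem:exchange} flips them.
At the end we reach the order $\prec_\infty$ of Section~\ref{subsec:interp}.
Together with Lemma~\ref{lem:split}, this proves
\begin{equation}
\label{eq:intertwine}
H_i^{\prec_\infty}W_r=W_rH_i\qquad\text{and}\qquad\bar\Omega W_r=W_r\Omega.
\end{equation}

\begin{prop}
\label{prop:row}
If $f$ is a qKZ family of type $\lambda$, then $W_rf$ is a $\prec_\infty$-family, and $\Psi_rf$ is a qKZ family of type $\lambda+\varpi_r$.
\end{prop}

\begin{proof}
The first claim follows from~\eqref{eq:intertwine}, since $W_r$ has entries in $\KK$.
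Put $G=W_rf$ and $S=[\mu]_r$, so that $(\Psi_rf)_\mu=x^SG_\mu$.

If $\mu_i$ and $\mu_{i+1}$ are both balls or both holes, then $T_i$ commutes with $x^S$ and $\prec_\infty$ agrees with the usual order on them.
So the required relation holds.
If $\mu_i$ is a ball and $\mu_{i+1}$ a hole, then $T_iG_\mu=G_{s_i\mu}+(t-1)G_\mu$, and~\eqref{eq:daha} gives
\[
T_i(x^SG_\mu)=x^{s_iS}\,\oT_iG_\mu=x^{s_iS}G_{s_i\mu}.
\]
Finally, moving $\omega$ past $x^S$ rotates $S$, and produces a factor $q$ exactly when $\mu_1$ is a ball.
This turns $q^{\bar\mu_1}$ into $q^{\mu_1}$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $1$ is a qKZ family of type $0^n$.
By Proposition~\ref{prop:row}, the $\swt{\mu}_\alpha$ form a qKZ family of type $\lambda$, and they are homogeneous of degree $|\lambda|$.
By Lemma~\ref{lem:leading}, the monomial $x^\lambda$ has coefficient $1$ both in $\swt{\lambda}_\alpha$ and in $\sum_\mu\swt{\mu}_\alpha$.
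Now apply Proposition~\ref{prop:qKZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Let $r<r'$.
In a word of $\mcW_{\lambda+\varpi_r+\varpi_{r'}}$, call the $r$ largest letters \emph{large}, the next $r'-r$ \emph{medium}, and the others \emph{small}.
Whichever of the two rows is lower, large letters are balls and small letters are holes.
For $a$ large and $b$ small we have $\bar a>\bar b$, and $B_{ab}$ is the same matrix in both cases.
By Corollary~\ref{cor:unique}, we may begin the two schedules with the same list of these pairs.
Let $C$ be the product of their matrices.
Then
\[
\Psi_{r'}\Psi_r=X_{r'}\,C\,C_1\,X_rW_r\qquad\text{and}\qquad\Psi_r\Psi_{r'}=X_r\,C\,C_2\,X_{r'}W_{r'},
\]
where $C_1$ and $C_2$ are the products of the remaining layer matrices and $J$.

The matrix $C_1$ does not move the large letters, so $C_1X_r=X_rC_1$.
The matrix $C_2$ does not move the small letters, so $C_2X_{r'}=X_{r'}C_2$.
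The matrix $C$ does not move the medium letters, so it commutes with $X_{r'}X_r^{-1}$.
Therefore
\[
\Psi_{r'}\Psi_r-\Psi_r\Psi_{r'}=X_rCX_{r'}\,\Delta,\qquad\text{where}\qquad\Delta=C_1W_r-C_2W_{r'}.
\]
By Theorem~\ref{thm:main}, the left side annihilates the vector $F=(F_\nu)_{\nu\in\mcW_\lambda}$.

At $q=0$, no strand wraps around the ring.
So each $B_{ab}$ is then unitriangular, when words are ordered by the sum of the positions of the letters $a$.
Hence $C$ is invertible over $\KK$, and $\Delta F=0$.
The entries of $\Delta$ lie in $\KK$, and the $F_\nu$ are linearly independent by Lemma~\ref{lem:leading}.
Thus $\Delta=0$.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm:interp}}
\label{sec:interp}

We use two further results of Knop and Sahi; see~\cite[Thm.~2.2, Cor.~3.2]{Knop97}, or~\cite[\S2]{BDW25} for our conventions.
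First, a polynomial of degree at most $m$ that vanishes at $\widetilde\nu$ for all $|\nu|\le m$ is zero.
Second, the span of the $E^*_\mu$ with $\mu\in\mcW_\lambda$ is stable under the $T_i$.

Let $g\mapsto g^*$ be the linear bijection of $\KK[x]$ that sends $E_\mu$ to $E^*_\mu$.
If $g$ is homogeneous of degree $m$, the first result shows that $g^*$ is the only polynomial with top part $g$ that vanishes at $\widetilde\nu$ for all $|\nu|<m$.
By the second result, $*$ commutes with the $T_i$, so it sends $F_\mu$ to $F^*_\mu$.

The polynomial $(x_i-\widetilde\mu_i)E^*_\mu$ vanishes at $\widetilde\nu$ for all $|\nu|\le|\mu|$, so it equals $(x_iE_\mu)^*$.
Putting $\xi_i=x_i+Y_i$, we obtain
\begin{equation}
\label{eq:xi}
(\xi_ig)^*=x_ig^*\qquad\text{for all }g\in\KK[x].
\end{equation}
In particular, the elements $\xi_i\in\HH$ commute.
Write $\Psi_r^*(\xi)$ for $\Psi_r^*$ with each $x_i$ replaced by $\xi_i$.

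\begin{lemma}
\label{lem:tour}
If $f$ is a qKZ family with entries in any $\HH$-module, then $\Psi_rf=\Psi_r^*(\xi)f$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:row}, $G=W_rf$ is a $\prec_\infty$-family.
Let $\eta$ have a ball at $p$, and let $A$ be the set of sites smaller than $p$ at which $\eta$ has a ball.
We claim that
\begin{equation}
\label{eq:tour}
Y_p\,x^AG_\eta=x^A\sum_\zeta\Theta_p(\eta,\zeta)G_\zeta.
\end{equation}
Put $T'_i=\oT_i$ for $i\in A$ and $T'_i=T_i$ otherwise.
By~\eqref{eq:daha}, moving $x^A$ to the left through $T_1\cdots T_{p-1}$ increases its indices by $1$ and changes each $T_i$ to $T'_i$.
Then $\omega$ restores the indices.
Hence
\[
Y_p\,x^A=x^A\,t^{1-n}\,\oT_p\cdots\oT_{n-1}\,\omega\,T'_1\cdots T'_{p-1}.
\]
Apply these factors to $G_\eta$ one at a time, from the right.
Writing only the letters in positions $i$ and $i+1$, we have
\[
\oT_iG_{c'c}=t^{\chi(c'<c)}G_{cc'}+(1-t)\chi(c\prec_\infty c')G_{c'c}.
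\]
The two terms are the two options of a tour that carries $c$ and meets $c'$.
At sites smaller than $p$, the carried letter is always a ball.
At such a site holding a hole we apply $T_i$, and $T_iG_{c'c}=tG_{cc'}$, so the tour must pass.
The factor $\omega$ moves the carried letter $c$ from the first position to the last, with weight $q^{\bar c}$.
This proves~\eqref{eq:tour}.

Since $x_p=\xi_p-Y_p$, we get
\[
x_px^AG_\eta=\xi_p\,x^AG_\eta-\sum_\zeta\Theta_p(\eta,\zeta)\,x^AG_\zeta.
\]
In every $\zeta$ that occurs, the balls at sites smaller than $p$ still occupy $A$.
So we can apply this identity to $x^{[\mu]_r}G_\mu$ with $p=p_r,\dots,p_1$ in turn.
The result is $X_rG=X_r^*(\xi)G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:tour}, we have
\[
F_\mu=\bigl(\Psi^*_{\alpha_k}(\xi)\cdots\Psi^*_{\alpha_1}(\xi)\bigr)(\mu,0^n)\cdot1.
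\]
Applying $*$ and using~\eqref{eq:xi} gives the first claim.

For the second, let $\HH_0\subset\HH$ be generated by the $T_i$ and $\omega$.
Multiplication $\KK[x]\otimes\HH_0\to\HH$ is a linear isomorphism, by the PBW theorem for the double affine Hecke algebra and the faithfulness of its polynomial representation~\cite[\S\S4.3, 4.7]{Mac03}.
The span $V$ of the $F_\nu$ with $\nu\in\mcW_\lambda$ is an $\HH_0$-module.
In $\HH\otimes_{\HH_0}V$, the elements $f_\nu=1\otimes F_\nu$ therefore form a qKZ family and a basis over $\KK[x]$.
The $Y_i$ preserve the degree in $x$ on this module, so the $f_\nu$ are also a basis over $\KK[\xi]$.
By Proposition~\ref{prop:row}, Lemma~\ref{lem:tour}, and Theorem~\ref{thm:commute},
\[
\Psi^*_r(\xi)\Psi^*_{r'}(\xi)f=\Psi_r\Psi_{r'}f=\Psi_{r'}\Psi_rf=\Psi^*_{r'}(\xi)\Psi^*_r(\xi)f.
\]
Comparing coefficients of the $f_\nu$ finishes the proof.
\end{proof}

%=====================================================================
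\section{Proof of Theorem~\ref{thm:capacity}}
\label{sec:capacity}

The identities to be proved are polynomial in the $\tau_p$.
So it suffices to treat $\tau_p=t^{\kappa_p}$ for all integers $\kappa_p$ exceeding the lengths of the partitions involved.
Take a ring of $\kappa_1+\dots+\kappa_n$ sites, cut into consecutive blocks of sizes $\kappa_1,\dots,\kappa_n$.
Give the sites of the $p$th block the variables $x_p,tx_p,\dots,t^{\kappa_p-1}x_p$, from left to right.
A word $\eta$ on this ring determines a multiword $M(\eta)$, which records the nonzero letters in each block.

Call a vector $g$ \emph{$\prec$-exchangeable} if $H_i^\prec g=tg$ whenever $i$ and $i+1$ lie in the same block.
For $c'\prec c$ in these two positions, the condition reads $g_{c'c}=t^{\chi(c'<c)}g_{cc'}$.
So the exchangeable vectors are those of the form
\begin{equation}
\label{eq:exch}
g_\eta=t^{\iota(\eta)}\,\widehat g_{M(\eta)},
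\end{equation}
where $\widehat g$ is an arbitrary vector indexed by multiwords.
Here $\iota(\eta)$ counts the pairs $i<j$ in the same block for which both $\eta_i\prec\eta_j$ and $\eta_i<\eta_j$.

We show that each factor of $\Psi_r$ preserves exchangeability, for the orders used in Section~\ref{sec:proof}, and acts on $\widehat g$ by the corresponding factor of $\widehat\Psi_r$.

\emph{The factor $J$.}
By Lemma~\ref{lem:split}, it takes exchangeable vectors for the usual order to $\prec_0$-exchangeable vectors.
A block that decreases under $\prec_0$ has weakly decreasing heights.
So $J$ acts by $\widehat J$.

\emph{The factor $B_{ab}$.}
Let $\prec$ and $\prec'$ be the orders before and after $(a,b)$ is flipped, and let $g$ be $\prec$-exchangeable.
By Lemma~\ref{lem:exchange}, $B_{ab}g$ is $\prec'$-exchangeable.
Let $\eta$ be the word with $M(\eta)=M$ whose blocks decrease under $\prec$.
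Then $\iota(\eta)=0$ for $\prec'$ as well, so the coordinate of $B_{ab}g$ at $M$ is $(B_{ab}g)_\eta$.

In the $p$th block of $\eta$, the letters $a$ are followed immediately by the letters $b$.
Since all pairs with smaller intervals are flipped, the $u_p$ holes between $b$ and $a$ stand to their left, and the $v_p$ balls between $b$ and $a$ stand to their right.
An upper word $\zeta$ is obtained by changing some $j_p$ of the letters $a$ to $b$, and some $i_p$ of the letters $b$ to $a$.
The block then contributes $\sK^{u_p}\sD^{j_p}\sU^{i_p}\sK^{v_p}$ to the trace in Lemma~\ref{lem:trace}.
It contributes to $\iota(\zeta)$ the number of pairs in which a $b$ precedes an $a$.
Summing $t$ to this power over all choices gives
\[
t^{i_pj_p}\tbin{M_p(a)}{j_p}\tbin{M_p(b)}{i_p}.
\]
Writing out the trace now gives~\eqref{eq:fused}.

\emph{The factor $X_r$.}
A $\prec_\infty$-exchangeable vector is unchanged when a ball and a hole in adjacent positions of a block are interchanged.
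Moving the ball one step to the right multiplies $x^{[\eta]_r}$ by $t$.
So $X_rg$ is exchangeable for the usual order.
In a decreasing block, the $m_p$ balls come first and contribute $x_p^{m_p}t^{\binom{m_p}2}$.
So $X_r$ acts by $\widehat X_r$.

Hence $\widehat\Psi_r$ is the matrix of the restriction of $\Psi_r$ to exchangeable vectors, and commutativity follows from Theorem~\ref{thm:commute}.
By Theorem~\ref{thm:main}, the specialized vector $(F_\mu)$ is exchangeable for the usual order, with coordinates $\swt{M}_\alpha$.
The sum of $t^{\iota(\mu)}$ over the words with $M(\mu)=M$ is a product of $t$-multinomial coefficients, which equals $\mult(M)$.
Summing~\eqref{eq:exch} over all words therefore gives $\sum_M\mult(M)\swt{M}_\alpha$ on one side.
On the other side we get $P_\lambda$ at the specialized variables, whose power sum of degree $m$ is $\sum_px_p^m(1-\tau_p^m)/(1-t^m)$.
\qed

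%=====================================================================
\section{Final remarks}
\label{sec:remarks}

The proof in~\cite{AGS20} is bijective, and ours is not.
Example~\ref{ex:310} shows that no weight-preserving bijection exists between our MLQs of different shapes, since the numbers of terms differ.
Corollary~\ref{cor:swap} is the part that survives.
Two adjacent rows are interchanged by moving a definite set of sites from one queue to the other and summing over the word between them.
We do not know whether the MLQs for all orders of the rows admit one joint distribution in which any two orders differing by an adjacent transposition are related in this way.
That would be the analog of the symmetric group action in~\cite{AGS20}.

In the bosonic setting, we have not carried out the degeneration of Theorem~\ref{thm:capacity} to the projection map of~\cite{MS24}.

Finally, put $q=t^\theta$ and let $t\to1$.
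The weight~\eqref{eq:strand} becomes $1/(\theta(\bar a-\bar b)+f)$, so Theorem~\ref{thm:main} gives a positive formula for the Jack polynomials for every order of the rows.

\appendix

%=====================================================================
\section{Connection with the Corteel--Mandelshtam--Williams formula}
\label{app:CMW}

Suppose $\alpha$ is weakly increasing, and use the ball-first schedule.
In every row, the only possible hole is $0$.
So there is one layer for each ball $a\ge2$, taken in decreasing order of $a$, and it moves the letters $a$ from their lower positions to their upper positions.

An upper position of $a$ is either a lower position of $a$, in which case there is no strand, or a site that is empty or has been vacated by a larger ball.
This is the condition in~\cite[\S1.2]{CMW22}: a ball may stand directly above another only if its label is no larger, and equal labels are then paired trivially.
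The obstacles are the lower positions of the smaller balls.
So our free sites are their free balls, and the number $g$ in~\eqref{eq:strand} counts their skipped balls.
A ball labeled $i$ in their row $r$ has height $i-r+1$ when it is paired downward, which gives their power of $q$.
Thus for increasing $\alpha$, our twisted MLQs and their weights are exactly those of~\cite{CMW22}.

\end{document}
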